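\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\renewcommand{\baselinestretch}{1.15}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\noindent{\Large\bfseries\scshape Majority 3-Colourings of Digraphs\\ with No Short Cycles}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\emph{Abstract.} We prove the majority 3-colouring conjecture for digraphs of girth at least 11 whose minimum outdegree is at least polylogarithmic in the maximum outdegree. No assumption is made about indegrees. We then show that for these digraphs, two colours do not suffice, and `at most half' cannot be replaced by `less than half'.

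\bigskip
\hrule

\section{Introduction}
\label{Intro}

A vertex colouring of a digraph is a \emph{majority colouring} if no vertex shares its colour with more than half of its out-neighbours. Kreutzer, Oum, Seymour, van der Zypen and Wood~\cite{KOSZW} showed that four colours always suffice, and made the following conjecture.

\begin{conj}[\cite{KOSZW}]
\label{Main}
Three colours suffice for a majority colouring of any digraph.
\end{conj}

They verified it for digraphs with minimum outdegree $\delta\geq1200$ and maximum indegree at most $\exp(\delta/72)/12\delta$, by applying the Local Lemma to a uniformly random colouring. We replace the bound on indegrees by a bound on outdegrees, provided that the digraph has no short cycles.

Digraphs here are finite, with no loops or parallel arcs, and logarithms are natural. The \emph{girth} of a digraph is the length of a shortest cycle when directions are ignored; two opposite arcs form a cycle of length 2. A digraph is \emph{5-geodetic} if for all vertices $u$ and $v$, possibly equal, there is at most one directed walk of length at most 5 from $u$ to $v$. Digraphs of girth at least 11 are 5-geodetic. Our main result is as follows.

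\begin{thm}
\label{Geodetic}
Every 5-geodetic digraph with maximum outdegree $\Delta$ and minimum outdegree at least $10^{14}(\log\Delta)^3$ has a majority 3-colouring.
\end{thm}

In particular, Conjecture~\ref{Main} holds for every digraph of girth at least 11 in which all vertices have the same outdegree $d\geq10^{20}$. We make no attempt to optimise the constants. The following consequence needs no assumption on the minimum outdegree.

\begin{cor}
\label{Partition}
For each integer $\Delta\geq10^{20}$, every 5-geodetic digraph with maximum outdegree at most $\Delta$ has a vertex-partition into three induced subdigraphs, each with maximum outdegree at most $\Delta/2$.
\end{cor}

Theorem~\ref{Geodetic} is best possible in two senses, however large the girth and outdegree are.

\begin{thm}
\label{Sharp}
For all integers $d\geq1$ and $g\geq3$:
\begin{enumerate}
\item[(a)] there is a digraph of girth at least $g$, with all outdegrees equal to $d$, such that in every 2-colouring, some vertex shares its colour with all of its out-neighbours;
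\item[(b)] there is a digraph of girth at least $g$, with all outdegrees equal to $2d$, such that in every 3-colouring, some vertex shares its colour with at least half of its out-neighbours.
\end{enumerate}
\end{thm}

Part (b) explains why unbounded indegrees change the problem. When indegrees are bounded and outdegrees are large, the Local Lemma gives a colouring in which each vertex shares its colour with only about a third of its out-neighbours. When indegrees are unbounded, there may be no room to spare at all. So some vertices must be coloured by counting their out-neighbours exactly.

We do not prove Conjecture~\ref{Main} in general; the proof uses both the degree condition and the absence of short cycles. Section~\ref{Levels} divides the digraph into levels, such that indegrees are bounded within any few consecutive levels, and reduces Theorem~\ref{Geodetic} to a lemma that colours five levels at a time. Section~\ref{Extending} proves this lemma, by a random process whose probabilities come from a fixed-point theorem. Section~\ref{Examples} proves Theorem~\ref{Sharp} and Corollary~\ref{Partition}.

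First we describe the closest earlier work:

\begin{itemize}
\item The best published bound for 3-colourings of arbitrary digraphs has $\frac23$ in place of $\frac12$. It follows from results of Gir\~ao, Kittipassorn and Popielarz~\cite{GKP} and of Knox and \v{S}\'amal~\cite{KS}; see also Alon~\cite{Alon}. These arguments weight the vertices by a Perron--Frobenius eigenvector. Our levels are defined by similar weights.

\item Anastos, Lamaison, Steiner and Szab\'o~\cite{ALSS} proved Conjecture~\ref{Main} for digraphs with chromatic number at most 6, dichromatic number at most 3, or maximum outdegree at most 4. It also holds for tournaments with minimum outdegree at least 55~\cite{GKP}, and with high probability for random digraphs, as shown by Anastos, Cooley, Kang and Kwan~\cite{ACKK}. The idea of giving a vertex a short list of colours, and deciding between them later, is taken from \cite{ALSS,ACKK}.

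\item Ben-Ameur and Maddaloni~\cite{BM} proved that every digraph has a fractional majority colouring of total weight less than $3.736$.

\item Without the girth condition, examples as in Theorem~\ref{Sharp}(a) come from Thomassen's digraphs with large outdegree and no even directed cycle~\cite{Thomassen}, together with a theorem of Seymour~\cite{Seymour}. Our examples are built from the augmented trees of Alon, Kostochka, Reiniger, West and Zhu~\cite{AKRWZ}.
\end{itemize}

\section{Levels}
\label{Levels}

In this section and the next, $G$ is a digraph satisfying the hypotheses of Theorem~\ref{Geodetic}. Write $N^+(v)$ for the set of out-neighbours of $v$, and let $d_v:=|N^+(v)|$. A digraph with $\Delta\leq1$ has a proper 3-colouring, so assume that $\Delta\geq2$. The degree condition then forces $\Delta\geq10^{13}$.

\begin{lem}
\label{LevelLemma}
There is a partition of $V(G)$ into possibly empty sets $V_0,V_1,V_2,\dots$ such that for all $i,k\geq0$, each vertex in $V_i$ has all its out-neighbours in $V_0\cup\dots\cup V_{i+1}$, and has at most $(2\Delta)^{k+2}$ in-neighbours in $V_0\cup\dots\cup V_{i+k}$.
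\end{lem}

\begin{proof}
Give each directed walk of length $\ell\geq0$ weight $(2\Delta)^{-\ell}$. Let $w(u)$ be the total weight of the walks ending at $u$. This is finite, since $G$ has at most $|V(G)|\Delta^\ell$ walks of length $\ell$. Moreover,
\[
w(u)=1+\frac{1}{2\Delta}\sum_{v:\,u\in N^+(v)}w(v).
\]
Let $M:=\max_u w(u)$ and $V_i:=\{v:M(2\Delta)^{-i-1}<w(v)\leq M(2\Delta)^{-i}\}$. If $u\in N^+(v)$ then $w(u)>w(v)/2\Delta$, which proves the first claim. The in-neighbours of a vertex in $V_i$ have total weight at most $M(2\Delta)^{1-i}$, and each vertex in $V_0\cup\dots\cup V_{i+k}$ has weight greater than $M(2\Delta)^{-i-k-1}$. This proves the second claim.
\end{proof}

Call the sets $V_i$ \emph{levels}. Let $V_i:=\emptyset$ for $i<0$, and let $V_{\leq t}:=\bigcup_{i\leq t}V_i$. We colour the levels in increasing order. The difficulty is that a vertex may have most of its out-neighbours in the next level. So we allow some vertices in the last two levels to take the value $*$, which means that they will later be coloured 1 or 2.

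Given a function $f:V_{\leq t}\to\{1,2,3,*\}$ and a vertex $v\in V_{\leq t}$, let $Z_3(v)$ be the number of out-neighbours of $v$ with value 3. For $i\in\{1,2\}$, let $Z_i(v)$ be the number with value $i$ or $*$. For $v\in V_j$, let $e_v:=|N^+(v)\cap V_{j+1}|$. Let $\eta:=\frac1{260}$. Say that $f$ is \emph{$t$-good} if for each $v\in V_{\leq t}$:
\begin{enumerate}
\item[(A)] if $f(v)=*$, then $v\in V_{t-1}\cup V_t$ and $Z_3(v)\geq\frac{\eta}{2}d_v$;
\item[(B)] if $f(v)=i\in\{1,2,3\}$ and $v\notin V_t$, then $Z_i(v)\leq\frac12d_v$;
\item[(C)] if $f(v)\neq*$ and $v\in V_t$, then $f(v)=3$ and $Z_3(v)+(\frac12-\eta)e_v\leq(\frac12-\frac{\eta}{6})d_v$.
\end{enumerate}

Theorem~\ref{Geodetic} follows from the next lemma, which is proved in Section~\ref{Extending}.

\begin{lem}
\label{Extend}
If $G$ has a $t$-good function, then $G$ has a $(t+5)$-good function.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{Geodetic}]
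The empty function is $(-1)$-good. By Lemma~\ref{Extend}, there is a $t$-good function $f$ for some $t$ with $V(G)=V_{\leq t-2}$. By (A), no vertex has value $*$. By (B), $f$ is a majority 3-colouring.
\end{proof}

\section{Colouring Five Levels}
\label{Extending}

We now prove Lemma~\ref{Extend}. Fix a $t$-good function, let $P$ be its set of vertices with value $*$, and let $W:=P\cup V_{t+1}\cup\dots\cup V_{t+5}$. The vertices in $V_{\leq t}\setminus P$ keep their colours. We assign values to the vertices in $W$ at random, and call the resulting function $f$. From now on, $Z_i(v)$ refers to $f$. Define
\[
\lambda:=\log\Delta,\qquad T:=30000\lambda,\qquad\gamma:=\frac{1}{1100\lambda T}.
\]
The degree condition implies that $d_v\geq20T/\gamma$ for each vertex $v$.

There are two tasks. By (C), colour 3 must be used slightly less than half the time in $V_{t+1}$. And the value $*$, which we cannot avoid in $V_{t+5}$, must not spread back beyond $V_{t+4}$. These are handled in Lemmas~\ref{Cap} and~\ref{Absorb} respectively.

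\subsection{The random process}

Each vertex in $W$ has one of the following \emph{modes}:
\begin{itemize}
\item a vertex in $P\cup V_{t+2}\cup V_{t+3}$ has mode \emph{choose};
\item a vertex in $V_{t+1}$ has mode \emph{choose} or \emph{guess};
\item a vertex in $V_{t+4}$ has mode \emph{choose}, \emph{try} or \emph{wait};
\item a vertex in $V_{t+5}$ has mode $3$ or $*$.
\end{itemize}
The process runs as follows. The rules in Steps 2 and 3 are specified below.
\begin{enumerate}
\item Each vertex in $W$ draws its mode. A vertex with mode guess is \emph{late} with probability $\frac1{65}$, and otherwise is \emph{early}. A vertex with mode try is \emph{flagged} with probability $\frac9{10}$. Each vertex in $V_{t+5}$ takes its mode as its value.

\item Each vertex $v$ with mode choose observes the modes of its out-neighbours in $V_{t+4}\cup V_{t+5}$, and which of them are flagged. It applies a \emph{choosing rule} to this observation to obtain a colour. This colour must be 1 or 2 if $v\in P\cup V_{t+1}$.

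\item Each early vertex takes colour 1 or 2 uniformly at random. Then each late vertex observes which of its out-neighbours are late, and the colours of its other out-neighbours. It applies a \emph{guessing rule} to this observation to obtain colour 1 or 2.

\item A vertex with mode guess is \emph{rejected} if, after Step 3, it shares its colour with more than half of its out-neighbours. All rejected vertices are recoloured 3.

\item For $v\in V_{t+4}$, let $Y(v)$ be the number of out-neighbours of $v$ that are flagged, or have colour 3 after Step 4. Each flagged vertex $v$ with $Y(v)\leq\frac12d_v$ is coloured 3.

\item Each vertex $v\in V_{t+4}$ that still has no value is coloured 2 if $Z_3(v)>\frac12d_v$, and otherwise is given the value $*$.
\end{enumerate}
Steps 3 and 4 make sense because the out-neighbours of a vertex in $V_{t+1}$ lie in $V_{\leq t+2}$. Step 6 makes sense because no vertex is coloured 3 after Step 5. Note that $Z_3(v)\leq Y(v)$ for $v\in V_{t+4}$, and that only vertices in $V_{t+4}\cup V_{t+5}$ can have value $*$ under $f$.

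A rule is simply a function from observations to colours, so each vertex has finitely many rules of each kind. A \emph{profile} specifies, for each $v\in W$, a probability distribution on its modes, and one on its rules of each relevant kind. Given a profile, the modes, rules and coin tosses are all drawn independently. Those belonging to $v$ form the \emph{seed} of $v$.

Consider how far each step looks. In Step 2, a vertex in $V_{\leq t+2}$ observes nothing. So whatever happens to a vertex $u$ by the end of Step 3 is determined by the seeds of $u$ and its out-neighbours. Each of Steps 4, 5 and 6 looks one arc further. Thus the \emph{history} of $u$, meaning its seed and all the values it receives, is determined by the seeds of the vertices that can be reached from $u$ by a directed walk in $W$ of length at most 4. (Vertices outside $W$ have a constant history.) Since $G$ is 5-geodetic, these sets of vertices are disjoint for distinct out-neighbours $u$ of a vertex $v$, and none of them contains $v$. Hence:
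\begin{enumerate}
\item[(I)] For each $v\in V_{\leq t+5}$, the seed of $v$ (if any) and the histories of the out-neighbours of $v$ in $V_{\leq t+5}$ are mutually independent.
\end{enumerate}
This is the only consequence of being 5-geodetic that we use. By (I) and Hoeffding's inequality\footnote{Let $X$ be a sum of $m$ independent random variables with values in $[0,1]$, and let $x>0$. Hoeffding's inequality says that $\Prob(|X-\E X|\geq x)\leq2\exp(-2x^2/m)$. The Chernoff bound says that $\Prob(X\leq\frac12\E X)\leq\exp(-\E X/8)$. Bernstein's inequality says that if $X$ has variance at most $\sigma^2$, then $\Prob(X\geq\E X+x)\leq\exp(-x^2/(2\sigma^2+2x/3))$. See~\cite{McDiarmid}.}, for each $v\in V_{\leq t+5}$ and $i\in\{1,2,3\}$,
\begin{equation}
\label{Conc}
\Prob\big(|Z_i(v)-\E Z_i(v)|>\tfrac{\eta}{6}d_v\big)\leq2\exp(-\eta^2d_v/18)\leq\Delta^{-100}.
\end{equation}

\subsection{The profile}

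Consider any profile. For $u\in V_{t+4}$, let $q_u:=\Prob(Y(u)>\frac12d_u)$, and let $m_u$ be the probability that $u$ has mode try or wait. For $v\in W$, let
\[
\mu(v):=\E Z_3(v)\qquad\text{and}\qquad h(v):=\sum_{u\in N^+(v)\cap V_{t+4}}m_uq_u.
\]
A mode of $v$ is \emph{permitted} if it satisfies the condition in the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
location of $v$ & mode & condition\\
\hline
$P\cup V_{t+2}\cup V_{t+3}$ & choose & none\\
$V_{t+1}$ & choose & $\mu(v)\geq\frac14d_v$\\
 & guess & $\mu(v)\leq\frac14d_v$\\
$V_{t+4}$ & choose & $\mu(v)\leq\frac14d_v$ or $h(v)\geq T$\\
 & try & $\mu(v)\geq\frac14d_v$ and $h(v)\leq T$ and $q_v\leq\gamma$\\
 & wait & $\mu(v)\geq\frac14d_v$ and $h(v)\leq T$ and $q_v\geq\gamma$\\
$V_{t+5}$ & $3$ & $\mu(v)+(\frac12-\eta)e_v\leq(\frac12-\frac{\eta}{3})d_v$\\
 & $*$ & $\mu(v)+(\frac12-\eta)e_v\geq(\frac12-\frac{\eta}{3})d_v$\\
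\hline
\end{tabular}
\end{center}
A choosing rule for $v$ \emph{fails} if it outputs a colour $i$ with $Z_i(v)>\frac12d_v$. A guessing rule for $v$ \emph{fails} if it outputs a colour held by more than half the out-neighbours of $v$ after Step 3. Whether a given rule fails depends only on the histories of the out-neighbours of $v$, so by (I) it is independent of the seed of $v$. A rule is \emph{permitted} if it has the least failure probability among the rules of its kind for $v$.

All the probabilities and expectations above are polynomials in the profile. So each mode or rule is permitted on a closed set of profiles. Moreover, for every profile, each vertex has a permitted mode, and a permitted rule of each relevant kind. Map each profile to the set of profiles supported on the modes and rules that it permits. This map has nonempty convex values and a closed graph, and the profiles form a product of simplices. By Kakutani's fixed-point theorem~\cite{Kakutani}, some profile belongs to its own image.

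Fix such a profile for the rest of the section. Thus \emph{every mode or rule that is drawn with positive probability is permitted.}

\subsection{The first level}

An early vertex is rejected with probability at most $\frac12$, which is not quite good enough. The late vertices supply the gain that we need.

\begin{lem}
\label{Cap}
$\Prob(f(v)=3)\leq\frac12-\eta$ for each $v\in V_{t+1}$.
\end{lem}

\begin{proof}
The vertex $v$ is coloured 3 only if it is rejected. At most one colour is held by more than half the out-neighbours of $v$. So by (I), if $v$ is early then it is rejected with probability at most $\frac12$. Since $\frac{64}{65}\cdot\frac12+\frac1{65}\cdot\frac14=\frac12-\eta$, it suffices to find a guessing rule for $v$ that fails with probability at most $\frac14$.

For $u\in N^+(v)$, let $s(u)$ be $1$, $-1$ or $0$ according as $u$ has colour 1, 2 or 3 after Step 3. Let $D:=\sum_{u\in N^+(v)}s(u)$. Obtain $\hat D$ from $D$ by replacing $s(u)$ by $\E(s(u)\mid u\text{ is late})$ for each late $u$. Then $\hat D$ is a function of what $v$ observes. Consider the rule that outputs 2 if $\hat D>0$, and 1 otherwise. If this rule fails, then $D<0<\hat D$ or $\hat D\leq0<D$. In both cases $|\hat D|<|R|$, where $R:=D-\hat D$.

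Condition on which out-neighbours of $v$ are early and which are late. Say $a$ are early and $b$ are late. If $b=0$ then $R=0$, and the rule does not fail. Suppose that $b\geq1$. By (I), $R$ is a sum of $b$ independent random variables with mean 0 and variance at most 1, so $\E|R|\leq\sqrt b$. The early out-neighbours contribute to $\hat D$ a sum $S$ of $a$ independent uniform signs, which is independent of the pair $(R,\hat D-S)$. Each value of $S$ has probability at most $(a+1)^{-1/2}$, and an interval of length $2|R|$ contains at most $|R|+1$ of these values. Hence the rule fails with conditional probability at most
\[
\frac{\sqrt b+1}{\sqrt{a+1}}\leq2\sqrt{\frac{b}{a+1}}.
\]
Given that $a+b=n$, the number $b$ is binomial with parameters $n$ and $\theta:=\frac1{65}$. Thus
\[
\E\Big(\frac{b}{a+1}\,\Big|\,a+b=n\Big)=\sum_{j=1}^n\binom{n}{j-1}\theta^j(1-\theta)^{n-j}\leq\frac{\theta}{1-\theta}=\frac1{64}.
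\]
By Jensen's inequality, the rule fails with probability at most $2\sqrt{1/64}=\frac14$.
\end{proof}

\subsection{The remaining levels}

A vertex $u$ with mode wait has a reasonable chance that $Y(u)>\frac12d_u$. The next lemma says that it then has a comparable chance of being coloured in Step 6. The proof uses the fact that a vertex with mode try is sometimes not flagged.

\begin{lem}
\label{Absorb}
If $u\in V_{t+4}$ and $m_u>0$, then $\Prob(Z_3(u)>\frac12d_u)\geq\frac12q_u-\Delta^{-2}$.
\end{lem}

\begin{proof}
Let $\alpha:=\Prob(Z_3(u)>\frac12d_u)$. We may assume that $q_u\geq\Delta^{-2}$. Since $m_u>0$, we have $h(u)\leq T$. For $z\in N^+(u)$, let $a_z$ be the probability that $z$ is counted by $Y(u)$, and define $\ell_z$ by $\Prob(f(z)=3)=a_z-\ell_z$.

Suppose that $\ell_z\neq0$. Then $z\in V_{t+4}$, and $z$ has mode try with some probability $\tau>0$. Thus $q_z\leq\gamma$. By (I), $\ell_z=\frac9{10}\tau q_z$. Also $a_z\geq\frac9{10}\tau$ and $1-a_z\geq\frac1{10}\tau$. It follows that for all $z\in N^+(u)$,
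\begin{equation}
\label{Losses}
0\leq\ell_z\leq\gamma a_z\quad\text{and}\quad\ell_z\leq9\gamma(1-a_z),\qquad\text{while}\qquad\sum_{z\in N^+(u)}\ell_z\leq h(u)\leq T.
\end{equation}

Let $\nu$ and $\nu'$ be the product measures on $\{0,1\}^{N^+(u)}$ with means $(a_z)$ and $(a_z-\ell_z)$ respectively. Let $A$ be the set of vectors with more than $\frac12d_u$ ones. By (I), $q_u=\nu(A)$ and $\alpha=\nu'(A)$. The density of $\nu$ with respect to $\nu'$ is $\prod_z(1+\xi_z)$, where $\xi_z=0$ if $\ell_z=0$, and otherwise $\xi_z$ equals $\ell_z/(a_z-\ell_z)$ or $-\ell_z/(1-a_z+\ell_z)$ according as coordinate $z$ is 1 or 0. Write $\E'$ for expectation under $\nu'$. The variables $\xi_z$ are independent under $\nu'$, and \eqref{Losses} gives
\[
\E'\xi_z=0,\qquad|\xi_z|\leq9\gamma,\qquad\E'\xi_z^2\leq11\gamma\ell_z.
\]
Let $s:=10\lambda$. Then $|s\xi_z|\leq1$. Since $e^x\leq1+x+x^2$ for $|x|\leq1$,
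\[
\E'(1+\xi_z)^s\leq\E'e^{s\xi_z}\leq\exp(11s^2\gamma\ell_z).
\]
By H\"older's inequality,
\[
q_u\leq\alpha^{1-1/s}\Big(\prod_z\E'(1+\xi_z)^s\Big)^{1/s}\leq\alpha^{1-1/s}\exp(11s\gamma T)=\alpha^{1-1/s}e^{0.1}.
\]
Since $q_u\geq e^{-2\lambda}$,
\[
\alpha\geq(q_ue^{-0.1})^{1+1/(s-1)}\geq q_u\exp\Big(-0.1-\frac{2\lambda+0.1}{10\lambda-1}\Big)\geq\frac{q_u}{2}.\qedhere
\]
\end{proof}

We now show that a vertex with mode choose can almost always find a suitable colour.

\begin{lem}
\label{Choose}
If $v$ has mode choose with positive probability, then some choosing rule for $v$ fails with probability at most $\Delta^{-100}$.
\end{lem}

\begin{proof}
Suppose that $\E Z_i(v)\leq(\frac12-\frac{\eta}{6})d_v$ for some colour $i$ available to $v$. Then by \eqref{Conc}, the rule that always outputs $i$ will do. There is such a colour in each of the following cases.
\begin{itemize}
\item $v\in P$. No out-neighbour of $v$ has value $*$ under $f$, and at least $\frac{\eta}{2}d_v$ have colour 3 by (A). Thus $\E Z_1(v)+\E Z_2(v)\leq(1-\frac{\eta}{2})d_v$.

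\item $v\in V_{t+1}$. Again no out-neighbour has value $*$, and $\mu(v)\geq\frac14d_v$. Thus $\E Z_1(v)+\E Z_2(v)\leq\frac34d_v$.

\item $v\in V_{t+4}$ and $\mu(v)\leq\frac14d_v$. Take $i=3$.

\item $v\in V_{t+2}\cup V_{t+3}$ and $h(v)\leq T$. An out-neighbour $u$ with value $*$ lies in $V_{t+4}$. It either has mode wait, or has mode try and is not flagged, or is flagged and has $Y(u)>\frac12d_u$. These events have probability at most $m_uq_u/\gamma$, at most $\frac1{10}$, and at most $m_uq_u$, respectively. So the expected number of out-neighbours with value $*$ is at most $\frac1{10}d_v+2T/\gamma\leq\frac15d_v$. Thus $\E Z_1(v)+\E Z_2(v)+\E Z_3(v)\leq\frac65d_v$.
\end{itemize}

In the remaining case, $h(v)\geq T$ and all three colours are available to $v$. Let $U$ be the set of out-neighbours of $v$ with mode try or wait, and let $H:=\sum_{u\in U}q_u$. Then $\E H=h(v)\geq T$. By the Chernoff bound, $H\geq T/2$ except with probability at most $e^{-T/8}$.

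Condition on an observation of $v$ for which $H\geq T/2$. The observation concerns only the seeds of the out-neighbours of $v$, so their histories remain independent. For $i\in\{1,2\}$, let $n_i$ be the conditional expected number of out-neighbours coloured $i$. Let $n:=\max\{n_1,n_2\}$. A vertex $u\in U$ is coloured 2 exactly when $Z_3(u)>\frac12d_u$, and this event is independent of the seed of $u$. By Lemma~\ref{Absorb},
\[
n\geq n_2\geq\tfrac12H-1\geq\tfrac13H\geq\tfrac16T.
\]
Now $Z_1(v)+Z_3(v)$ counts the out-neighbours not coloured 2, and $Z_2(v)+Z_3(v)$ counts those not coloured 1. Hence there is a colour $i$ for which $Z_i(v)$ has conditional expectation at most $\frac12(d_v-n)$. Our rule outputs this colour.

To bound the variance, consider an out-neighbour $u$ of $v$. If $u$ is flagged, then $f(u)=3$ except with probability $q_u$. If $u\in U$ is not flagged, then $f(u)=*$ unless $f(u)=2$. If $u\in V_{t+5}$, then $f(u)$ is determined by the observation. In every other case, $f(u)=3$ unless $f(u)\in\{1,2\}$. Thus $Z_i(v)$ has conditional variance at most $n_1+n_2+H\leq5n$. By Bernstein's inequality, $Z_i(v)>\frac12d_v$ with conditional probability at most
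\[
\exp\Big(-\frac{n^2/4}{10n+n/3}\Big)\leq e^{-n/42}\leq e^{-T/252}.
\]
So the rule fails with probability at most $e^{-T/8}+e^{-T/252}\leq\Delta^{-100}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Extend}]
Let $X:=V_{t-1}\cup\dots\cup V_{t+5}$, which contains $W$. For $v\in X$, let $B_v$ be the event that $|Z_3(v)-\E Z_3(v)|>\frac{\eta}{6}d_v$, or that $v$ has mode choose and its choosing rule fails. Only permitted rules are drawn, so $\Prob(B_v)\leq2\Delta^{-100}$ by \eqref{Conc} and Lemma~\ref{Choose}.

The event $B_v$ is determined by the seeds of the vertices that can be reached from $v$ by a directed walk in $X$ of length at most 5. There are at most $6\Delta^5$ such vertices. By Lemma~\ref{LevelLemma}, each vertex in $X$ has at most $(2\Delta)^8$ in-neighbours in $X$, so each seed affects at most $6(2\Delta)^{40}$ events. Thus $B_v$ is mutually independent of all but at most $\Delta^{47}$ other events. By the Local Lemma\footnote{If each of finitely many events has probability at most $p$ and is mutually independent of all but at most $k$ of the others, and $ep(k+1)\leq1$, then with positive probability none of them occurs; see~\cite{EL,AS}.}, there is an outcome of positive probability in which no event $B_v$ occurs. Every mode in this outcome is permitted. We claim that the resulting function $f$ is $(t+5)$-good.

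First consider a vertex $v\in V_{\leq t}\setminus P$, which must satisfy (B). If $v\notin V_t$, then (B) still holds, since each vertex in $P$ is now coloured 1 or 2. If $v\in V_t$, then $f(v)=3$. In this case, (C) for the original function and Lemma~\ref{Cap} give $\E Z_3(v)\leq(\frac12-\frac{\eta}{6})d_v$, and so $Z_3(v)\leq\frac12d_v$.

Now consider a vertex $v\in W$.
\begin{itemize}
\item If $v$ has mode choose, then (B) holds because its rule does not fail.

\item Suppose that $v$ has mode guess. If $v$ is not rejected, then (B) holds, because the only change to its out-neighbours after Step 3 is that some are recoloured 3. If $v$ is rejected, then (B) holds because $Z_3(v)\leq(\frac14+\frac{\eta}{6})d_v$.

\item Suppose that $v$ has mode try or wait. If $f(v)=3$, then $Z_3(v)\leq Y(v)\leq\frac12d_v$. If $f(v)=2$, then $Z_2(v)\leq d_v-Z_3(v)<\frac12d_v$. In both cases (B) holds. If $f(v)=*$, then (A) holds because $Z_3(v)\geq(\frac14-\frac{\eta}{6})d_v$.

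\item If $v$ has mode 3, then $Z_3(v)\leq\mu(v)+\frac{\eta}{6}d_v$, and (C) follows from the condition for this mode.

\item If $v$ has mode $*$, then $\mu(v)\geq\frac{2\eta}{3}d_v$ since $e_v\leq d_v$. Thus $Z_3(v)\geq\frac{\eta}{2}d_v$, and (A) holds.\qedhere
\end{itemize}
\end{proof}

\section{Examples}
\label{Examples}

An \emph{$r$-augmented tree} is a graph obtained from a rooted tree by adding $r$ \emph{extra} edges from each leaf to distinct ancestors of that leaf. Alon et al.~\cite{AKRWZ} proved that for all positive integers $d$, $r$ and $g$, there is a bipartite $r$-augmented complete $d$-ary tree with girth at least $g$.

\begin{proof}[Proof of Theorem~\ref{Sharp}]
(a) Take a bipartite $d$-augmented complete $d$-ary tree with girth at least $2g$. Each extra edge joins a leaf $x$ to an ancestor $y$ whose distance from $x$ in the tree is odd and at least 3. Replace this edge by an arc from $x$ to the child $y'$ of $y$ that is an ancestor of $x$. Direct the tree edges away from the root. Call the resulting digraph $A_d$. All its outdegrees equal $d$.

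Every cycle in $A_d$ uses some new arc $xy'$. Replacing each such arc by the path $xyy'$ gives a closed walk in the augmented tree. This walk is at most twice as long as the cycle, and uses some extra edge exactly once, so it contains a cycle. Hence $A_d$ has girth at least $g$.

Consider a 2-colouring of $A_d$ in which every non-leaf vertex has a child of the other colour. Then the colours alternate along some path from the root to a leaf $x$. The out-neighbours of $x$ lie on this path at even distance from $x$. So they all have the same colour as $x$.

(b) Erd\H{o}s and Hajnal~\cite{EH} proved that for each $r\geq2$, there are $r$-uniform hypergraphs with arbitrarily large girth and chromatic number. Let $\mathcal H$ be a $d|V(A_d)|$-uniform hypergraph whose incidence graph has girth at least $g$, such that every 3-colouring of $V(\mathcal H)$ has a monochromatic hyperedge. For each hyperedge $e$, take a new copy $A^e$ of $A_d$, partition $e$ into sets $e(x)$ of size $d$ indexed by the vertices $x$ of $A^e$, and add arcs from each $x$ to all of $e(x)$. For each vertex $v$ of $\mathcal H$, take $2d$ new copies of $A_{2d}$, and add an arc from $v$ to one vertex in each. All outdegrees now equal $2d$.

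The last arcs added lie in no cycle. So a cycle either lies in a copy of $A_d$ or $A_{2d}$, or becomes a closed trail in the incidence graph of $\mathcal H$ when each $A^e$ is contracted to a vertex. In both cases it has length at least $g$.

In any 3-colouring, some hyperedge $e$ is monochromatic, say with colour 3. If a vertex $x$ of $A^e$ has colour 3, then $x$ shares its colour with the $d$ vertices in $e(x)$. Otherwise $A^e$ is 2-coloured, and by (a), one of its vertices shares its colour with its $d$ out-neighbours in $A^e$.
\end{proof}

The same digraphs can be used to increase outdegrees.

\begin{proof}[Proof of Corollary~\ref{Partition}]
For each vertex $v$, take $\Delta-d_v$ new copies of $A_\Delta$, constructed with $g=11$, and add an arc from $v$ to one vertex in each. Exactly one arc enters each copy and none leaves it, so the resulting digraph is 5-geodetic. All its outdegrees equal $\Delta$, and $\Delta\geq10^{14}(\log\Delta)^3$. By Theorem~\ref{Geodetic}, it has a majority 3-colouring. Restrict the colour classes to the original vertices.
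\end{proof}

\section{Open Problems}

Conjecture~\ref{Main} remains open. The following questions concern the hypotheses of Theorem~\ref{Geodetic}:

\begin{enumerate}
\item Can the 5-geodetic condition be dropped? Our proof needs the out-neighbours of a vertex to behave independently. If many of them have the same out-neighbourhood, then they pass or fail the test in Step 6 together, and Lemma~\ref{Absorb} no longer helps.

\item Are there constants $\delta$ and $g$ such that every digraph with minimum outdegree at least $\delta$ and girth at least $g$ has a majority 3-colouring? We use the maximum outdegree to ensure that no arc advances by more than one level.

\item Does Theorem~\ref{Geodetic} hold for colourings from lists of size 3? The proof relies on one colour that is available at every vertex.

\item Can the colouring in Theorem~\ref{Geodetic} be found in polynomial time? The profile in Section~\ref{Extending} is obtained non-constructively.
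\end{enumerate}

\end{document}
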